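\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}
\title{A $C^nZ$ gate needs at least $2n-1$ T gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an exact $C^nZ$ gate takes at least $2n-1$ T gates in the worst case, whatever stabilizer operations and classical feedback are used.
The previous general bound was $n+1$.
For circuits whose random measurements are fair coin flips, we also show that iterating or nesting the 6T CCCZ as a temporary AND cannot beat $4n-6$, and that $4k$ T gates for $k$ Toffolis and $4n-4$ T gates for an $n$-bit adder are optimal.
\end{abstract}

\maketitle

This note began as an attempt to iterate the 6T CCCZ of Gidney and Jones \cite{gj}, whose $4n-6$ is still the lowest T count I know of for an exact $C^nZ$.
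With Hadamards on one qubit, their circuit computes a three-input AND using 6 T gates instead of 8.
But erasing that AND by measurement calls for a CCZ correction half of the time, which uses up the saving.
Every variant I tried failed in a similar way, and I have not lowered $4n-6$.
What I found instead is an obstruction.
It shrinks the gap between the upper and lower bounds from a factor of four to a factor of two, and it explains why Gidney and Jones could not get further savings by nesting their circuit.

A \emph{circuit} here is a finite adaptive sequence of Clifford gates, T gates and Pauli measurements, with any number of ancillas that start in $\ket0$ and are discarded at the end.
A \emph{run} is a sequence of outcomes with nonzero probability, and the \emph{T cost} is the largest number of T gates in any run.
All Kraus operators of a unitary channel are proportional.
So if a circuit performs $U$ exactly, each run acts as
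\begin{equation}\label{eq:run}
\ket{x}\ket{0\cdots0}\mapsto U\ket{x}\otimes\chi ,
\end{equation}
where the unnormalized vector $\chi\neq0$ depends on the run but not on the input.
In particular, outcome probabilities do not depend on the input.

\begin{theorem}\label{thm:main}
For $n\ge2$, every circuit that performs $C^nZ$ exactly has T cost at least $2n-1$.
\end{theorem}

The idea is to follow two inputs through the same run, one with the first control in superposition and one with it switched off.
The circuit has to destroy the $n$ data stabilizers that they share.
It also has to give one of them much larger denominators than the other.
A single T gate cannot make progress on both tasks, and every measurement has an outcome that makes no net progress.
Because we compare two inputs, the unknown vector $\chi$ cancels.

To measure denominators, let $\omega=e^{i\pi/4}$.
All vectors and matrices below have entries in $\mathbb Q(\omega)$.
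The only prime of $\mathbb Z[\omega]$ dividing 2 is $1-\omega$.
Let $v(c)$ be its exponent in $c$, so that $v(1\pm\omega)=1$ and $v(1\pm i)=v(\sqrt2)=2$.
Since $v(\bar c)=v(c)$, phases have $v=0$.
For a vector $\phi$ on $q$ qubits, not necessarily normalized, define
\[
\mu(\phi)=\max_s\{-v(\ip{s}{\phi})\}-2q ,
\]
where $s$ ranges over the normalized stabilizer states and $\mu(0)=-\infty$.

\begin{lemma}\label{lem:mu}
(a) Clifford gates preserve $\mu$, and $\mu(c\phi)=\mu(\phi)-v(c)$.
Also $\mu(\phi+\psi)\le\max\{\mu(\phi),\mu(\psi)\}$, with equality if $\mu(\phi)\ne\mu(\psi)$.

(b) If $\Pi=(I\pm P)/2$ for a Pauli observable $P$, then $\mu(\Pi\phi)\le\mu(\phi)+2$.

(c) If $s$ is a stabilizer state, then $\mu(s\otimes\phi)=\mu(\phi)$ and $\mu(s)=0$.

(d) A T gate on qubit $j$ changes $\mu(\phi)$ by at most 1.
If $\phi\ne0$ is fixed by a Pauli that anticommutes with $Z_j$, the change is exactly $+1$.
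\end{lemma}

\begin{proof}
(a) Cliffords permute the stabilizer states, and the rest holds because $v$ is a valuation.

(b) If a Pauli $Q$ fixes a vector $\xi$ and anticommutes with $P$, then
\begin{equation}\label{eq:cliff}
\Pi\xi=\frac1{\sqrt2}\cdot\frac{Q\pm P}{\sqrt2}\,\xi ,
\end{equation}
and $(Q\pm P)/\sqrt2$ is a Clifford gate.
So $\Pi s$ is $0$, $s$, or a stabilizer state divided by $\sqrt2$.
Now use $\ip{s}{\Pi\phi}=\ip{\Pi s}{\phi}$.

(c) By the same trichotomy, each stabilizer overlap of $\ket0\otimes\phi$ is $0$, $1$ or $1/\sqrt2$ times a stabilizer overlap of $\phi$.
The states $\ket+\otimes s'$ achieve the factor $1/\sqrt2$ for every $s'$.
The maximum therefore grows by 2, as does $2q$.
Repeat, and use Clifford invariance.

(d) We have $T=(1-\beta)I+\beta S$ with $\beta=(1-\omega)/(1-i)$.
Both coefficients have $v=-1$, so $T$ raises $\mu$ by at most 1.
So does its inverse $S^\dagger T$.
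For the second claim, conjugate by a Clifford that takes $Z_j$ to $Z_1$ and the fixing Pauli to $X_1$, so that $\phi=\ket+\otimes\phi'$.
The overlap $\langle+|T\ket+=(1+\omega)/2$ has $v=-3$.
Testing against the states $\ket+\otimes s'$ gives $\mu(T\ket+\otimes\phi')\ge\mu(\phi')+3-2=\mu(\phi)+1$.
\end{proof}

To count shared stabilizers, let $G$ be the group of Paulis that fix both of two nonzero vectors $\phi,\psi$ on $q$ qubits.
Define
\[
\nu(\phi,\psi)=q-\log_2|G|,\qquad \Phi(\phi,\psi)=2\nu(\phi,\psi)+\mu(\phi)-\mu(\psi).
\]

\begin{lemma}\label{lem:step}
Feed two inputs to a circuit that performs a unitary exactly, applying the same measurement projectors to both, and call the evolving vectors $\phi,\psi$.
From any point in any run, the remaining outcomes can be chosen so that each T gate raises $\Phi$ by at most 2 and no other step raises it.
\end{lemma}

\begin{table}[h]
\centering
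\begin{tabular}{clccc}
\hline\hline
 & Step & $\quad\Delta\nu\quad$ & $\quad\Delta\mu(\phi)\quad$ & $\quad\Delta\mu(\psi)\quad$\\
\hline
1 & Clifford gate, or measuring $P$ with $P$ or $-P$ in $G$ & $0$ & $0$ & $0$\\
2 & $T_j$, where $Z_j$ anticommutes with an element of $G$ & $\le1$ & $1$ & $1$\\
3 & $T_j$, where $Z_j$ commutes with $G$ & $\le0$ & $\le1$ & $\ge-1$\\
4 & Measuring $P$ that anticommutes with an element of $G$ & $0$ & $2$ & $2$\\
5 & Any other measurement, with a well chosen outcome & $\le-1$ & $\le2$ & $\ge0$\\
\hline\hline
\end{tabular}
\caption{The effect of one step on a pair of unnormalized vectors.}
\label{tab:steps}
\end{table}

\begin{proof}
It suffices to check Table~\ref{tab:steps}.
Row 1 is immediate.
In rows 2 and 3 the elements of $G$ that commute with $Z_j$ still fix both vectors, and Lemma~\ref{lem:mu}(d) applies.
In row 4, Eq.~\eqref{eq:cliff} shows that both vectors undergo the same Clifford gate and are divided by $\sqrt2$.
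In row 5 the measured Pauli commutes with $G$ and, with the observed sign, enlarges it.
Lemma~\ref{lem:mu}(b) bounds the change in $\mu(\phi)$.
Since $\psi=\Pi_+\psi+\Pi_-\psi$, Lemma~\ref{lem:mu}(a) gives an outcome with $\mu(\Pi_\pm\psi)\ge\mu(\psi)$, and we choose it.
This outcome leaves $\psi$ nonzero.
Outcome probabilities do not depend on the input, so it leaves $\phi$ nonzero too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the inputs $\phi=\ket+^{\otimes(n+1)}$ and $\psi=\ket0\ket+^{\otimes n}$, with the ancillas in $\ket0$.
At the start $\nu=1$ and $\Phi=2$.
At the end $\psi=\ket0\ket+^{\otimes n}\otimes\chi$ and $\phi=\ket{C^nZ}\otimes\chi$, where
\begin{equation}\label{eq:state}
\ket{C^nZ}=\ket+^{\otimes(n+1)}-2^{-(n-1)/2}\ket{1\cdots1}.
\end{equation}
Lemma~\ref{lem:mu}(a,c) gives $\mu(\psi)=\mu(\chi)$ and $\mu(\phi)=\mu(\chi)+2n-2$.

No nontrivial Pauli $X^uZ^z$ has $\ket{C^nZ}$ as an eigenvector.
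Indeed, $X^u$ with $u\ne0$ flips the signs of exactly two of its $2^{n+1}\ge8$ amplitudes, whereas $\pm Z^z$ flips none, half or all of them.
So $u=0$, and then $z=0$.
Hence the final $G$ acts only on the ancillas, and $\nu\ge n+1$.
The final value of $\Phi$ is at least $2(n+1)+2n-2=4n$.
The run given by Lemma~\ref{lem:step} therefore has at least $(4n-2)/2$ T gates.
\end{proof}

The same table gives tight bounds for a familiar class of circuits.
Call a circuit \emph{fair} if every measurement is either deterministic or unbiased, and the ancillas end in a stabilizer state (for example, because they have been measured).
The 4T Toffoli \cite{jones}, the temporary AND and the adder of \cite{adder}, and the 6T CCCZ are all fair.
In a fair circuit we keep the vectors normalized by multiplying them by $\sqrt2$ in rows 4 and 5, which subtracts 2 from each $\mu$.
Deterministic measurements fall under row 1.
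With this convention, and the outcomes chosen as before,
\begin{equation}\label{eq:fair}
\Psi(\phi,\psi)=2\nu(\phi,\psi)-\mu(\psi)
\quad\text{rises by at most 1 at a T gate, and at no other step.}
\end{equation}

We need one more fact about $\mu$.
Let $D=\mathbb Z[\omega,1/2]$.
Fair circuits take normalized vectors with entries in $D$ to vectors of the same kind.
Let $\sigma$ be the field automorphism $\omega\mapsto-\omega$.

\begin{lemma}\label{lem:pos}
A nonzero vector $\phi$ with entries in $D$ satisfies $\|\phi\|\,\|\phi^\sigma\|\ge2^{-\mu(\phi)/2}$.
If it is a unit vector, then $\mu(\phi)\ge0$.
\end{lemma}

\begin{proof}
Induct on the number of qubits.
With no qubits, $\phi$ is a scalar $c$, and $c/(1-\omega)^{v(c)}$ is a nonzero algebraic integer.
Its field norm $|c|^2|c^\sigma|^22^{-v(c)}$ is at least 1, which is the claim.
Otherwise write $\phi=\ket0\phi_0+\ket1\phi_1$.
If one part vanishes, use Lemma~\ref{lem:mu}(c).
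If neither does, then $\mu(\phi_b)\le\mu(\phi)+2$ for both, and Cauchy--Schwarz gives
$\|\phi\|\|\phi^\sigma\|\ge\sum_b\|\phi_b\|\|\phi_b^\sigma\|\ge2\cdot2^{-\mu(\phi)/2-1}$.
Finally, $\sigma$ commutes with complex conjugation, so $\|\phi\|=1$ implies $\|\phi^\sigma\|=1$.
\end{proof}

Now consider iterating the CCCZ.
A \emph{temporary AND} of $m\ge2$ controls is a circuit with two stages that together perform the identity.
On each run, the first stage maps $\ket x$ to $\ket x\ket{x_1x_2\cdots x_m}\ket{\gamma_x}$, where the middle qubit holds the product of the controls and the states $\gamma_x$ are arbitrary garbage.
Call it \emph{quiet} if $\gamma_x$ is the same stabilizer state for all $x$ with $x_1=0$.
Any ladder that starts from $x_1$ and absorbs a few controls at a time, leaving only partial products as garbage, is quiet.
This holds whether its rungs are Toffolis, 6T CCCZs or larger gates, and however they are optimized together.

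\begin{theorem}\label{thm:ladder}
A fair, quiet, temporary AND of $m$ controls has T cost at least $4m-4$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:fair} to the first stage with inputs $\ket+^{\otimes m}$ and $\ket0\ket+^{\otimes(m-1)}$, so that $\Psi$ starts at 2.
Call the resulting vectors $\phi,\psi$ and put $\nu^*=\nu(\phi,\psi)$.
Quietness makes $\psi$ a stabilizer state, so the chosen run has used at least $2\nu^*-2$ T gates.

Let $Z_y$ act on the qubit holding the product.
It fixes $\psi$, so it commutes with every Pauli that fixes $\psi$.
Every Pauli fixing both $\phi$ and $\psi$ therefore fixes $Z_y\phi$, and $\nu(Z_y\phi,\phi)\le\nu^*$.
Next, $\frac12(I-Z_y)\phi$ is $2^{-m/2}$ times a unit vector with entries in $D$.
Lemmas~\ref{lem:pos} and \ref{lem:mu}(b) give $\mu(\phi)\ge2m-2$.
Hence $\Psi(Z_y\phi,\phi)\le2\nu^*-2m+2$.

Apply \eqref{eq:fair} to the second stage with the new pair $(Z_y\phi,\phi)$.
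These are the images of the inputs $C^{m-1}Z\ket+^{\otimes m}$ and $\ket+^{\otimes m}$, and the second stage restores those inputs.
No nontrivial Pauli has both as eigenvectors, because it would have to be some $X^u$ and would move the only negative amplitude.
So $\Psi$ ends at $2m$, and the second stage uses at least $4m-2-2\nu^*$ T gates.
Add the two counts.
\end{proof}

Thus each such gadget costs at least 4 T gates per wire that it removes.
Suppose a $C^nZ$ is built by nesting separately compiled gadgets of this kind, in any tree, around a fair CZ, CCZ or CCCZ.
Their worst runs can occur together, because outcome probabilities do not depend on inputs.
The central gate costs at least 0, 4 or 6 respectively, by the next theorem.
The total is then at least $4n-4$, $4n-4$ or $4n-6$.
So the count of Gidney and Jones is exactly optimal in this family.

For some other common operations, no fair circuit of any shape can improve on the known counts.

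\begin{theorem}\label{thm:common}
Among fair circuits:

(a) If $W$ acts on $m$ qubits, and $c(W)$ of the $4^m$ Pauli strings satisfy $PW=\pm WP$, then controlled-$W$ has T cost at least $4m-2\log_2c(W)$.
In particular, $C^nZ$ has T cost at least $2n$ for $n\ge2$.

(b) The least T cost of the adder $\ket a\ket b\mapsto\ket a\ket{a+b\bmod2^n}$ is exactly $4n-4$.

(c) The least T cost of $k$ Toffoli gates on disjoint qubits is exactly $4k$.
\end{theorem}

\begin{proof}
In each case $\psi$ will start and end as a stabilizer state, so by \eqref{eq:fair} the T cost is at least twice the increase in $\nu$.

(a) Let $\ket B$ be $m$ Bell pairs joining the targets to a reference, and take $\phi=\ket+\ket B$ and $\psi=\ket0\ket B$.
Then $\nu$ starts at 1.
At the end, ignoring the ancillas, $G$ consists of the Paulis fixing both $\ket0\ket B$ and $\ket1(W\otimes I)\ket B$.
The first condition forces the form $Z^e\otimes P\otimes\bar P$.
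The second says that $PW=(-1)^eWP$.
So $\nu$ ends at $2m+1-\log_2c(W)$.
For $W=C^{n-1}Z$, only the $2^n$ strings $Z^z$ qualify.

(b) With all but the lowest bit of $a$ set to zero, the adder is a controlled increment.
Suppose $X^uZ^z$ commutes with the increment up to sign.
Then $b\mapsto b\oplus u$ commutes with $b\mapsto b+1$, so $b\oplus u\equiv b+u\pmod{2^n}$ for all $b$.
Taking $b=u$ gives $u\in\{0,2^{n-1}\}$.
Also $(-1)^{z\cdot b}$ must be constant or alternate with $b$, so $z$ is zero or selects only the lowest bit.
Hence $c(W)\le4$, and (a) gives $4n-4$.
The adder of \cite{adder} attains this.

(c) Work with CCZ gates, and take $\phi=\ket{{+}{+}{+}}^{\otimes k}$ and $\psi=\ket{0{+}{+}}^{\otimes k}$.
Then $\nu$ goes from $k$ to $3k$.
The circuit of \cite{jones} attains $4k$.
\end{proof}

Two variations on Theorem~\ref{thm:main} follow from the same lemmas.
The first shows that $4n-6$ cannot be matched without measurement.
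The second applies to expected T counts, and to postselection.

\begin{theorem}\label{thm:variants}
Consider a circuit that performs $C^nZ$ exactly, with $n\ge2$.

(a) If it makes no measurements and returns its ancillas to $\ket0$, it has at least $4n-5$ T gates.

(b) With arbitrary measurements, every run has at least $2\log_{1+\sqrt2}(2^n-1)\approx1.57n$ T gates.
\end{theorem}

\begin{proof}
(a) Let there be $t$ T gates.
Let $\phi_j,\psi_j$ be the states after $j$ of them, on inputs $\ket+^{\otimes(n+1)}$ and $\ket{C^nZ}$.
Both $\phi_0$ and $\psi_t$ are stabilizer states, so $\mu(\phi_j)\le j$ and $\mu(\psi_j)\le t-j$.
By Eq.~\eqref{eq:state} and Lemma~\ref{lem:pos}, $\mu(\phi_j-\psi_j)\ge2n-2$.
Taking $j=\lfloor t/2\rfloor$ gives $\lceil t/2\rceil\ge2n-2$.

(b) Fix a run with $t$ T gates and the input $\ket+^{\otimes(n+1)}$.
Replace each T gate by postselected injection of $T\ket+$, and postselect the ancillas on a basis state that overlaps $\chi$.
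This gives a postselected stabilizer operator $K$ that takes $\tau=(T\ket+)^{\otimes t}$ to a nonzero multiple of $\ket{C^nZ}$.
The Choi vector of $K$ is proportional to a stabilizer state.
Every bipartite stabilizer state can be turned into Bell pairs and $\ket0$ qubits by Cliffords on each side \cite{fattal}.
No $\ket0$ can occur on the output side, since $\ket{C^nZ}$ has no Pauli stabilizer.
So $K^\dagger$ is proportional to an isometry $J$ that appends $\ket0$ qubits and applies a Clifford circuit.

Put $s_\pm=J\ket\pm\ket+^{\otimes n}$ and $c_\pm=\ip{s_\pm}{\tau}\in D$.
Equation~\eqref{eq:state} gives $c_+=(2^n-1)c_-\ne0$.
Since $\mu(\tau)=t$, we have $v(c_-)\ge-3t$, and the scalar case of Lemma~\ref{lem:pos} gives $|c_-||c_-^\sigma|\ge2^{-3t/2}$.
No stabilizer state has overlap greater than $\cos^t(\pi/8)$ with $\tau$ \cite{bg,bbccgh}.
The same holds for $\tau^\sigma$, which is $Z^{\otimes t}\tau$ up to sign, and $s_+^\sigma$ is a stabilizer state.
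Therefore $(2^n-1)^22^{-3t/2}\le|c_+||c_+^\sigma|\le\cos^{2t}(\pi/8)$, which rearranges to $(1+\sqrt2)^t\ge(2^n-1)^2$.
\end{proof}

The closest earlier work is by Beverland, Campbell, Howard and Kliuchnikov \cite{bchk}.
They introduced stabilizer nullity, of which $\nu$ is a two-vector version, and used it to prove the bound $n+1$.
The case analysis for measurements, including Eq.~\eqref{eq:cliff}, follows theirs.
They also introduced a dyadic monotone, built from the denominators of Pauli expectation values, which gives $2n-2$ but only when outcomes have probability one half.
Fair circuits are their restricted model with an added condition on the final state of the ancillas.
Their stabilizer extent bounds already cover $n\le3$, so Theorem~\ref{thm:main} is an improvement for $n\ge4$.
The quantity $\mu$ is a 2-adic relative of the Barnes--Wall norm of Kalra and Sinha \cite{ks}, which builds on \cite{kschon}.
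Lemma~\ref{lem:pos} adapts the usual induction for the minimum distance of those lattices, and writing $T$ as a sum of two Cliffords is from \cite{bbccgh}.
I have not found the potentials $\Phi$ and $\Psi$, or the adversarial choice of outcomes that controls them, in earlier work.

For measurement-free circuits, a recent account \cite{maz1} lists $n+1$ and $8n-9$ as the best known lower and upper bounds, although the dyadic monotone also gives $2n-2$ there.
Gidney \cite{adder} raised the question of whether $k$ Toffolis can cost fewer than $4k$ T gates.
Stabilizer R\'enyi entropies give about $3.71k$ without assuming fairness \cite{lb,maz2}.
For Clifford $W$, with $\delta=2m-\log_2c(W)$, Liu et al.\ \cite{liu} place the cost of controlled-$W$ between $\delta+1$ and $2\delta+3$ when $\delta\ge2$.
Theorem~\ref{thm:common}(a) shows that their upper bound is within 3 of the best that fair circuits can do.
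All of the bounds proved here concern exact gates: allowing error $\epsilon$ brings the cost of $C^nZ$ down to $O(\log(1/\epsilon))$ \cite{gkz}.
The exact cost remains open between $2n-1$ and $4n-6$, and a circuit that beats $4n-6$ will have to be something other than a fair nest of quiet ANDs around a CCCZ.
\\

\textbf{References}

\end{document}
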